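# Exact tracer diffusion tensor in granular shear flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diffusion of hard-sphere tracers in a steadily sheared granular gas is studied from the Boltzmann–Lorentz equation, with no Sonine truncation and no kinetic model. A tensorial Fick law is proved for arbitrary shear rate, masses, sizes and restitution coefficients. After an exponential transient, its error is of third order in the gradients, uniformly in time. The diffusion tensor differs from the one used so far for granular gases by a term due to the rotation of the concentration gradient by the flow. The tensor is evaluated in closed form, with error estimates, for light and for heavy tracers. Light, nearly elastic spheres of mean free path $\ell$ have $D_{xy}\to-\frac7{15}a\ell^2$ and $D_{yx}\to+\frac15a\ell^2$ at shear rate $a$, whatever the dissipation in the gas. The previous theory gives the opposite sign for $D_{yx}$. A corrected first Sonine formula is provided for general parameters.

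## I. INTRODUCTION

A gas of inelastic hard spheres can be held in a steady state by shearing it. The price is that the shear rate is comparable to the collision frequency unless the collisions are nearly elastic. Impurities added to such a gas therefore diffuse anisotropically, as the simulations of Campbell [1] showed.

The kinetic theory of this problem is due to Garzó [2]. He expanded the tracer distribution about the sheared state, derived an integral equation for the first-order term, and estimated the diffusion tensor in the first Sonine approximation. He noted that the estimate might fail for very different masses. The expansion was later extended to pressure and temperature gradients [3]. It has been carried out without truncation for inelastic Maxwell models [4,5] and, most recently, for a kinetic model [5]. For hard spheres the available expressions remain approximate. On the mathematical side, steady states of a sheared linear Boltzmann equation with a Maxwellian background were constructed in Ref. [6].

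There is also a difficulty that is independent of the truncation. A shear flow turns a gradient along $x$ into a gradient along $y$, at a rate that is not small. This effect is absent from the first-order equation of Ref. [2] and from Eq. (57) of Ref. [3], whose expansion is followed in Ref. [5]. The effect itself is well known elsewhere. It enters the theory of tagged-particle motion in sheared molecular fluids [7] and suspensions [8]. It has been worked out exactly for the Langevin model [9,10], where it can make the streamwise coefficient negative.

The purpose of this paper is to treat inelastic hard spheres exactly. We prove that Fick's law holds for exactly one tensor, and we identify that tensor. We then evaluate it in two limits of disparate masses, using the true velocity distribution of the gas. These solutions show that the earlier theory is qualitatively wrong for the response to a streamwise gradient.

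Section II states the problem and the relaxation property on which the analysis rests. Section III contains the results on diffusion, and Sec. IV discusses their scope. The proofs are in the Appendices.

## II. DESCRIPTION OF THE PROBLEM

We use the notation of Ref. [2]. Species 1 (tracer) and species 2 (gas) are smooth hard spheres in $d\ge2$ dimensions, with masses $m_i$, diameters $\sigma_i$ and restitution coefficients $0<\alpha_{ij}\le1$. We write $\mu_{ij}=m_i/(m_i+m_j)$ and $\sigma_{12}=(\sigma_1+\sigma_2)/2$. The flow field is $\mathsf a\cdot\mathbf r$, with $a_{ij}=a\delta_{ix}\delta_{jy}$, and all velocities are measured relative to it.

### A. Granular gas

Let $f_2=n_2F(\mathbf W)$ be a steady solution of the nonlinear Boltzmann equation in simple shear flow. Averages over $F$ are denoted by $\langle\cdot\rangle_2$. As in earlier work, this state is taken as given. We assume only that $F(-\mathbf W)=F(\mathbf W)$, which is a symmetry of the equation, and that all its moments are finite.

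Appendix A shows that there are then constants $c,W_0>0$ with
$$F(\mathbf W)\ge c\quad\text{for almost all } W\le W_0. \tag{1}$$
Nothing else about $F$ will be used. The results thus hold for any even probability density with finite moments that satisfies Eq. (1).

### B. Tracer component

The tracer distribution obeys
$$\partial_tf_1+(\mathbf V+\mathsf a\cdot\mathbf r)\cdot\nabla f_1=aV_y\frac{\partial f_1}{\partial V_x}+J_{12}[f_1,f_2]\equiv\mathcal L^\dagger f_1. \tag{2}$$
The adjoint operator is $\mathcal L=\mathcal S+\mathcal K$, where $\mathcal S=-aV_y\,\partial/\partial V_x$ and
$$\mathcal Ku(\mathbf V)=b\int d\mathbf W\,F(\mathbf W)\int d\hat{\boldsymbol\sigma}\;s_+\left[u(\mathbf V-\kappa s\hat{\boldsymbol\sigma})-u(\mathbf V)\right]. \tag{3}$$
Here $s=\hat{\boldsymbol\sigma}\cdot(\mathbf V-\mathbf W)$, $s_+=\max(s,0)$, and
$$b=n_2\sigma_{12}^{d-1},\qquad\kappa=\mu_{21}(1+\alpha_{12})\in(0,2).$$
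We shall need the angular integrals
$$\beta_n=\int d\hat{\boldsymbol\sigma}\,(\hat\sigma_x)_+^n=\pi^{(d-1)/2}\frac{\Gamma((n+1)/2)}{\Gamma((n+d)/2)}.$$

Normalized to unity, $f_1$ is the probability law of a Markov process $(\mathbf r_t,\mathbf V_t)$. The velocity is itself a Markov process, with generator $\mathcal L$. In Appendix A we prove that, for all values of the parameters, it has a unique stationary law $\phi$. This law is even and has finite moments. If $\langle\cdot\rangle$ denotes the average over $\phi$, then for each integer $m\ge1$
$$\left|e^{\mathcal Lt}u-\langle u\rangle\right|\le C_me^{-\lambda_mt}w_m\quad\text{whenever }|u|\le w_m\equiv1+V^{2m}, \tag{4}$$
with $\lambda_m>0$. In particular, the stationary correlation function
$$C_{ij}(t)=\langle V_i(t)V_j(0)\rangle=\langle(e^{\mathcal Lt}V_i)V_j\rangle$$
decays exponentially. We write $\mathsf\Pi=\mathsf C(0)$ and $T_1=m_1\langle V^2\rangle/d$.

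## III. TRACER DIFFUSION UNDER SIMPLE SHEAR FLOW

### A. Fick's law

Let $n_1=\int d\mathbf V f_1$ and $\mathbf j=\int d\mathbf V\,\mathbf Vf_1$. We seek $\mathsf D$ such that $\mathbf j\simeq-\mathsf D\cdot\nabla n_1$. The convention of Ref. [2] includes an extra factor $m_1n_2$.

The tensor can be read off from an exact solution with a linear profile,
$$f_1=[n_0+\mathbf g(t)\cdot\mathbf r]\,\phi(\mathbf V)+\boldsymbol{\mathcal A}(\mathbf V)\cdot\mathbf g(t).$$
The terms of Eq. (2) that are proportional to $\mathbf r$ require $\dot{\mathbf g}=-\mathsf a^T\cdot\mathbf g$. The remaining terms give
$$\mathcal L^\dagger\boldsymbol{\mathcal A}+\mathsf a\cdot\boldsymbol{\mathcal A}=\mathbf V\phi. \tag{5}$$
The integral equation of Refs. [2,3] lacks the term $\mathsf a\cdot\boldsymbol{\mathcal A}$. That term comes from the material derivative of the gradient, which those works count as second order. It is in fact linear in $\mathbf g$, and $a$ is not small.

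By Eq. (4), the integral $\boldsymbol{\mathcal A}=-\int_0^\infty dt\,e^{\mathsf at}\cdot e^{\mathcal L^\dagger t}(\mathbf V\phi)$ converges and solves Eq. (5). Its flux is $-\mathsf D\cdot\mathbf g$, with
$$\mathsf D=\int_0^\infty dt\,\mathsf C(t)\cdot e^{\mathsf a^Tt}. \tag{6}$$
The equation of Refs. [2,3], if solved exactly, would give instead $\mathsf D^\circ=\int_0^\infty dt\,\mathsf C(t)$. Since $\mathsf a^2=0$,
$$D_{ij}=D^\circ_{ij}+a\,\delta_{jx}\int_0^\infty dt\;t\,C_{iy}(t). \tag{7}$$

The tensor (6) governs general solutions as well. Take any normalized initial distribution with finite velocity moments, a point source included. Let $\psi(\mathbf r)$ be a smooth function for which $[\psi]_k\equiv\sup|\nabla^k\psi|$ is finite for $0\le k\le3$. Then, for all $t\ge0$,
$$\left|\int d\mathbf r\,\psi\,(\mathbf j+\mathsf D\cdot\nabla n_1)\right|\le C\Big([\psi]_3+e^{-\lambda t}\sum_{k=0}^2[\psi]_k\Big). \tag{8}$$
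The constants $C,\lambda>0$ do not depend on $t$ or $\psi$. Moreover, no other constant tensor satisfies such a bound. The proof is in Appendix B.

Equation (8) is the central result of the paper. If $\psi$ varies over a length $R$, the Fick term is of order $R^{-1}$. Once the transient has decayed, the error is of order $R^{-3}$ at all later times.

The difference between $\mathsf D$ and $\mathsf D^\circ$ can be observed. For tracers released at the origin, Appendix B also gives
$$\mathrm E[\mathbf V_t\mathbf r_t]=\mathsf D+O(e^{-\lambda t}),\qquad \dot{\mathsf\Sigma}=\mathsf a\cdot\mathsf\Sigma+\mathsf\Sigma\cdot\mathsf a^T+\mathsf D+\mathsf D^T+O(e^{-\lambda t}), \tag{9}$$
where $\mathrm E$ denotes the expectation and $\mathsf\Sigma=\mathrm E[\mathbf r_t\mathbf r_t]$. By contrast, the symmetric part of $\mathsf D^\circ$ describes the spreading of $\int_0^t\mathbf V_{t'}dt'$. A simulation that measures this displacement, or that integrates $\mathsf C(t)$, tests $\mathsf D^\circ$ and not the tensor in Fick's law.

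### B. First Sonine approximation

An estimate for general parameters follows from the trial function of Ref. [2], in which $\boldsymbol{\mathcal A}$ is linear in $\mathbf V$ times a Maxwellian at temperature $T_1$. This subsection is the only approximate part of the analysis. The first moment of Eq. (5) becomes
$$\mathsf B\cdot\mathsf D-\mathsf D\cdot\mathsf a^T=\mathsf\Pi,\qquad\mathsf B=\mathsf a+\mathsf\Omega. \tag{10}$$
The collision frequency tensor $\mathsf\Omega$ and $\mathsf\Pi=(T_2/m_1)\mathsf P_1^*$ are those computed in Ref. [2]. Because $(\mathsf a^T)^2=0$, iteration of Eq. (10) terminates:
$$\mathsf D=\mathsf B^{-1}\cdot\mathsf\Pi+\mathsf B^{-2}\cdot\mathsf\Pi\cdot\mathsf a^T. \tag{11}$$
The first term is Garzó's formula.

The second term is not a small correction. Consider self-diffusion with $d=3$ and $\alpha=0.8$, in units where $T/m$ and the collision frequency $\nu$ of Ref. [2] equal 1. Then $a=0.512$, the elastic coefficient is $D_0=6/5$, and the $xy$ blocks are
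$$\mathsf B=\begin{pmatrix}0.773&0.479\\-0.033&0.739\end{pmatrix},\qquad\mathsf\Pi=\begin{pmatrix}1.303&-0.439\\-0.439&0.848\end{pmatrix}.$$
The new term changes $D_{xx}/D_0$ from $1.67$ to $0.61$, and $D_{yx}/D_0$ from $-0.42$ to $+0.16$.

### C. Light tracers

Let
$$\epsilon\equiv2-\kappa=2\mu_{12}+\mu_{21}(1-\alpha_{12})\to0,$$
with $F$, $a$ and $b$ fixed. The tracer is then light and collides almost elastically, while the dissipation in the gas is arbitrary. Define
$$\ell=\frac1{2\beta_3b},\qquad\Theta=\frac{T_2}{m_2}+\frac{d+3}{2d^2(d+2)}\,a^2\ell^2. \tag{12}$$
For $d=3$, $\ell=1/(\pi n_2\sigma_{12}^2)$ is the mean free path.

Appendix C proves that the distribution of the scaled speed $\sqrt\epsilon\,V$ becomes Maxwellian, with
$$T_1=\frac{2m_1\Theta}{\epsilon}\left[1+O(\sqrt\epsilon)\right],\qquad\sqrt\epsilon\,\langle V\rangle\to2\sqrt\Theta\;\frac{\Gamma((d+1)/2)}{\Gamma(d/2)}. \tag{13}$$
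It also proves that
$$\mathsf D=\frac{\ell\langle V\rangle}{d}\,\mathsf I-\frac{\ell^2}{2d(d+2)}\left[(3d+5)\,\mathsf a-(d+3)\,\mathsf a^T\right]+O(\sqrt\epsilon), \tag{14}$$
and that $\mathsf D^\circ=\mathsf D-\ell^2\mathsf a^T/d+O(\sqrt\epsilon)$.

The unknown distribution $F$ enters these limits only through $T_2$. For instance, light elastic spheres in three dimensions reach the temperature $T_1=T_2+m_2a^2\ell^2/15$. The off-diagonal elements do not depend on $F$ at all. Their limits for $d=3$ are as follows.

| | $D_{xy}/a\ell^2$ | $D_{yx}/a\ell^2$ |
|---|---|---|
| Sonine formula of Ref. [2] | $-33\pi/256$ | $-15\pi/256$ |
| Equation of Ref. [2] solved exactly ($\mathsf D^\circ$) | $-7/15$ | $-2/15$ |
| Corrected Sonine formula, Eq. (11) | $-33\pi/256$ | $+3\pi/256$ |
| Exact, Eq. (14) | $-7/15$ | $+1/5$ |

The Sonine entries follow from the limiting forms of the expressions of Ref. [2]. These are $\mathsf\Omega\simeq\Omega_0\mathsf I$ and $\Pi_{xy}\simeq-5aT_1/(6m_1\Omega_0)$, with $\Omega_0=\frac83b(2\pi T_1/m_1)^{1/2}$.

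The second row shows that adding Sonine polynomials to the earlier theory would not repair the sign of $D_{yx}$. Equation (11) has the right sign, but it underestimates the magnitude by a factor of about five in this limit.

### D. Heavy tracers

Now let $\kappa\to0$ with $F$, $a$ and $b\kappa$ fixed. The tracer is heavy and large, and the ratio of the shear rate to its friction coefficient stays finite. We assume
$$|a|<2\beta_3b\kappa\langle W\rangle_2. \tag{15}$$
Define the friction and noise tensors
$$\mathsf\Omega_B=\beta_3b\kappa\left\langle W\mathsf I+\frac{\mathbf{WW}}W\right\rangle_2,\qquad\mathsf Q=\frac{\beta_3b\kappa^2}{d+3}\left\langle W^3\mathsf I+3W\,\mathbf{WW}\right\rangle_2.$$
Let $\mathsf B=\mathsf a+\mathsf\Omega_B$, and let $\mathsf\Pi_B$ solve $\mathsf B\cdot\mathsf\Pi_B+\mathsf\Pi_B\cdot\mathsf B^T=\mathsf Q$. Appendix D proves that
$$\mathsf D=\mathsf B^{-1}\cdot\mathsf\Pi_B+\mathsf B^{-2}\cdot\mathsf\Pi_B\cdot\mathsf a^T+O(\kappa^{3/2}\ln^4\kappa). \tag{16}$$
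The explicit terms are of order $\kappa$. Thus the structure (11) becomes exact, with coefficients given by moments of the true $F$.

If $F$ is Maxwellian, then $\mathsf\Omega_B=\gamma\mathsf I$. With $\mathrm{St}=a/\gamma$, the $xy$ block of Eq. (16) is proportional to
$$\begin{pmatrix}1-\frac32\mathrm{St}^2&-\frac32\mathrm{St}\\[2pt]\frac12\mathrm{St}&1\end{pmatrix}.$$
This is the known Langevin result [9,10], which provides an independent check. Condition (15) now reads $|\mathrm{St}|<2d/(d+1)$, so it includes a range where $D_{xx}<0$. The corresponding element of $\mathsf D^\circ$ is proportional to $1+\mathrm{St}^2$.

## IV. CONCLUDING REMARKS

We have derived Fick's law for hard-sphere tracers in a sheared granular gas, at arbitrary dissipation and with a controlled error. The diffusion tensor is given by Eq. (6). Its columns for gradients perpendicular to the flow are those defined in Ref. [2], but its streamwise column is different. Equations (14) and (16) evaluate the tensor without any closure, in the regime where the Sonine method had been expected to be least reliable.

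The analysis has four limitations. The steady state of the gas is assumed rather than constructed. The constants in the error bounds have not been evaluated. For comparable masses Eq. (6) is exact, but the closed form (11) is only an estimate. Finally, the heavy-tracer result is restricted by Eq. (15).

The flow also rotates pressure and temperature gradients. We therefore expect similar corrections to the pressure and thermal diffusion tensors of Refs. [3–5], although we have not derived them. The first relation in Eq. (9) offers a direct way to measure all elements of $\mathsf D$ in a simulation.

## APPENDIX A: RELAXATION TO THE STEADY STATE

In the Appendices, $C$ and $c$ are positive constants that may change from line to line. A prime denotes a postcollisional velocity.

### 1. Collision kernel

Put $\mathbf V-\mathbf V'=q\hat{\boldsymbol\sigma}$ with $q=\kappa s$. By Eq. (3), the rate of jumps from $\mathbf V$ to $\mathbf V'$ has the Carleman form
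$$k(\mathbf V,\mathbf V')=b\kappa^{-2}q^{2-d}\,\widehat F(\hat{\boldsymbol\sigma},\eta),\qquad\widehat F(\hat{\boldsymbol\sigma},\eta)=\int d\mathbf W\,F\,\delta(\hat{\boldsymbol\sigma}\cdot\mathbf W-\eta), \tag{A1}$$
where
$$\eta=\frac{\hat{\boldsymbol\sigma}\cdot[\mathbf V'-(1-\kappa)\mathbf V]}\kappa=\frac{V^2-V'^2}{2q}-\frac{(2-\kappa)q}{2\kappa}. \tag{A2}$$
If Eq. (1) holds, then
$$k\ge c\,b\kappa^{-2}q^{2-d}\quad\text{for }|\eta|\le W_0/2. \tag{A3}$$
This applies in particular when $|\mathbf V'-(1-\kappa)\mathbf V|\le r_0\equiv\kappa W_0/2$.

### 2. Proof of Eq. (1)

We use a spreading argument of the type employed in Ref. [11]. An elastic steady state is Maxwellian, so let $\alpha_{22}<1$. The gain term of the gas is $J^+(\mathbf V')=\int d\mathbf V\,F(\mathbf V)k(\mathbf V,\mathbf V')$, with $\kappa=(1+\alpha_{22})/2<1$. Integration along free flights gives
$$F(\mathbf V)\ge\int_0^1dt\,e^{-C(1+V)t}J^+(e^{\mathsf at}\cdot\mathbf V).$$
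Let $O$ be the open set of points near which $F$ has a positive essential lower bound. It contains every point near which $J^+$ has one.

First, $O$ is not empty. Take a nonzero bounded function $g$ of compact support with $0\le g\le F$. Then
$$J^+(\mathbf V')\ge c\int d\hat{\boldsymbol\sigma}\int_0^\infty dq\,q\;g(\mathbf V'+q\hat{\boldsymbol\sigma})\;\widehat g\big(\hat{\boldsymbol\sigma},\,\hat{\boldsymbol\sigma}\cdot\mathbf V'+q(1-\kappa^{-1})\big).$$
Both $g$ and $\widehat g$ are bounded, and $\mathbf V'$ enters each through a translation. Translations are continuous in $L^1$, so the right side is continuous. Its integral is positive, so it is bounded below on some ball.

Next, by Eqs. (A1) and (A2), $\mathbf V,\mathbf W\in O$ implies $(1-\kappa)\mathbf V+\kappa\mathbf W\in O$. If $O$ contains a ball centered at $\mathbf V_*$, evenness gives one at $-\mathbf V_*$. Combining them gives a ball of the same radius at $\alpha_{22}\mathbf V_*$. Iteration reaches the origin.

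### 3. Proof of Eq. (4)

We use Harris's theorem [12] in the following form. Suppose that $w\ge1$ and $e^{\mathcal LT}w\le w/2+K$. Suppose also that the laws at time $T$, started from any two points with $w\le8K$, have a common part of mass at least $c_0>0$. Then there is a unique stationary law, $\langle w\rangle\le2K$, and
$$|e^{\mathcal LnT}u-\langle u\rangle|\le Ce^{-cn}w\quad\text{for }|u|\le w.$$
Here $C$ and $c$ depend only on $K$ and $c_0$. Pairwise overlap suffices because, as in Ref. [12], one step contracts the mean of the distance $2+(c_0/2K)[w(\mathbf V)+w(\tilde{\mathbf V})]$ between distinct points.

*Drift condition.* With $\xi=\hat{\boldsymbol\sigma}\cdot\hat{\mathbf V}$,
$$V'^2=V^2[1-\kappa(2-\kappa)\xi^2]+O(VW+W^2).$$
Hence $\mathcal KV^{2m}=-c_mV^{2m+1}+O(w_m)$ with $c_m>0$, whereas $|\mathcal SV^{2m}|\le m|a|V^{2m}$. It follows that $\mathcal Lw_m\le C-w_m$. This excludes explosion and gives the drift condition with $T=1$.

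*Overlap.* Choose $t_0\le1$ such that $e^{|a|t_0}\le2$ and $\vartheta\equiv|1-\kappa|e^{|a|t_0}<1$. Starting from a bounded set, the speed at time $1-t_0$ is below a fixed $R$ with probability at least $1/2$.

By Eq. (A3), collisions that land within $(1-\vartheta)r_0/4$ of $(1-\kappa)\mathbf V$ occur at a rate bounded below on bounded sets. After $n$ such collisions in the remaining time, the speed is at most $\vartheta^nR+r_0/4$. Fix $n$ so that this is at most $r_0/2$. One more collision then yields a density bounded below on $V\le r_0/2$.

The probability that no other collision occurs is bounded below, and the last free flight preserves volume. The law at time 1 therefore dominates a constant density on $V\le r_0/4$.

This proves Eq. (4), intermediate times being covered by $e^{\mathcal Lt}w_m\le Cw_m$. Since $\mathcal L$ commutes with $\mathbf V\to-\mathbf V$, the law $\phi$ is even and $e^{\mathcal Lt}$ preserves parity. The moment bounds also justify Dynkin's formula, and hence $\langle\mathcal Lu\rangle=0$, for locally Lipschitz $u$ with polynomially bounded gradient.

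## APPENDIX B: PROOF OF FICK'S LAW

Write $I_t[u,\psi]=\mathrm E[u(\mathbf V_t)\psi(\mathbf r_t)]$ and $\psi^\tau(\mathbf r)=\psi(e^{\mathsf a\tau}\cdot\mathbf r)$. Along a trajectory,
$$\frac d{dt'}\psi^{t-t'}(\mathbf r_{t'})=\mathbf V_{t'}\cdot\nabla\psi^{t-t'}(\mathbf r_{t'}).$$
Integrate from $0$ to $t$, multiply by $u(\mathbf V_t)$, and use the Markov property. With summation over $l$, this gives
$$I_t[u,\psi]=I_0[e^{\mathcal Lt}u,\psi^t]+\int_0^td\tau\,I_{t-\tau}[V_l\,e^{\mathcal L\tau}u,\partial_l\psi^\tau]. \tag{B1}$$

Let $2\lambda=\min_{m\le4}\lambda_m$ and $\mathcal E_k=[\psi]_k+e^{-\lambda t}\sum_{j<k}[\psi]_j$. Let $\|u\|=\sup|u|/w_m$, where $m$ increases by one with each factor $V_l$. Only $m\le4$ occurs. Velocity moments are bounded uniformly in time, and $[\psi^\tau]_k\le C(1+\tau)^k[\psi]_k$. We apply Eq. (B1) three times.

(i) If $\langle u\rangle=0$, Eq. (4) gives $|I_t[u,\psi]|\le C\|u\|\mathcal E_1$.

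(ii) If $u$ is also even, then $V_le^{\mathcal L\tau}u$ is odd. It has zero mean and norm at most $C\|u\|e^{-2\lambda\tau}$. Applying (i) under the integral gives $|I_t[u,\psi]|\le C\|u\|\mathcal E_2$.

(iii) Take $u=V_i$. The function $V_le^{\mathcal L\tau}V_i-C_{il}(\tau)$ is even, has zero mean, and has norm at most $Ce^{-2\lambda\tau}$. Applying (ii) gives
$$I_t[V_i,\psi]=\int_0^td\tau\,C_{il}(\tau)(e^{\mathsf a\tau})_{jl}\,I_{t-\tau}[1,(\partial_j\psi)^\tau]+O(\mathcal E_3). \tag{B2}$$

It remains to remove the time delay. For $\chi=\partial_j\psi$, the trajectory identity gives
$$I_t[1,\chi]-I_{t-\tau}[1,\chi^\tau]=\int_0^\tau d\tau'\,I_{t-\tau'}[V_l,\partial_l\chi^{\tau'}].$$
By (i), this is bounded by $C(1+\tau)^3([\psi]_3+e^{-\lambda(t-\tau)}[\psi]_2)$. Replacing the last factor of the integrand in Eq. (B2) by $I_t[1,\partial_j\psi]$ therefore costs $O(\mathcal E_3)$. Extending the integral to infinity costs $O(e^{-\lambda t}[\psi]_1)$. Thus
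$$I_t[V_i,\psi]=D_{ij}I_t[1,\partial_j\psi]+O(\mathcal E_3),$$
which is Eq. (8).

For uniqueness, take a source at the origin, $\psi=\sin(r_j/R)$, and $t=\ln^2R$. As $R\to\infty$, the right side of Eq. (8) is $o(1/R)$. On the other hand, $R\,I_t[1,\partial_j\psi]\to1$, because $\mathrm E|\mathbf r_t|\le C(1+t)^2$. Two tensors satisfying Eq. (8) must therefore coincide.

Finally, Eq. (B1) with $u=V_i$ and $\psi=r_j$, together with Eq. (4), gives the first relation in Eq. (9). The second follows from $\dot{\mathbf r}=\mathsf a\cdot\mathbf r+\mathbf V$.

## APPENDIX C: EVALUATION OF D FOR LIGHT TRACERS

The expansion below is the classical one for a Lorentz gas [13]. We apply it to test functions so that the remainders can be controlled. All constants are independent of $\epsilon$, which is taken small. We write $v=\max(1,V)$, $z=1+\sqrt\epsilon\,v$ and $\rho=v^{-2}+\epsilon$. An overbar denotes the average over directions $\hat{\mathbf V}$.

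### 1. Expansion of the collision operator

Let $u=V^pY(\hat{\mathbf V})$ outside some ball, with $Y$ a polynomial. Such functions are always understood to be extended smoothly inside the ball, keeping their parity. Then
$$\mathcal Ku=V\mathcal K_0u+O(v^{p+1}\rho),\qquad\mathcal K_0u=b\int d\hat{\boldsymbol\sigma}\,\xi_+\left[u(\mathbf V-2V\xi\hat{\boldsymbol\sigma})-u(\mathbf V)\right]. \tag{C1}$$

This is trivial for bounded $V$. For large $V$, the region $W>V/8$ contributes less than any power of $1/V$. In the remaining region,
$$V'\ge(1-\epsilon)V-2W\ge V/4.$$
There the $s$ derivative of $s_+[u(\mathbf V-\kappa s\hat{\boldsymbol\sigma})-u(\mathbf V)]$ has Lipschitz constant $O(v^{p-1})$, and the $\kappa$ derivative is $O(v^{p+1})$. Expand in $\epsilon$ and $\omega=\hat{\boldsymbol\sigma}\cdot\mathbf W$. The term linear in $\omega$ vanishes because $F$ is even, and Eq. (C1) follows.

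On spherical harmonics of degree $l$, $\mathcal K_0$ has the eigenvalue $-\nu_l$, where
$$\nu_l=b\int d\hat{\boldsymbol\sigma}\,\xi_+[1-P_l(1-2\xi^2)]$$
and $P_l$ is the zonal polynomial with $P_l(1)=1$. Thus $\nu_l>0$ for $l\ge1$. From $P_1=x$ and $P_2=(dx^2-1)/(d-1)$,
$$\nu_1=\frac1\ell,\qquad\nu_2=\frac{2d}{(d+3)\ell}.$$

For radial functions one more order is needed. We have exactly
$$V'^2/V^2=1+x,\qquad x=-(\kappa\epsilon s^2+2\kappa s\omega)/V^2.$$
Expand $(1+x)^{p/2}$ to second order and use $s_+^2=V^2\xi_+^2-2V\xi_+\omega+O(\omega^2)$. The result is
$$\mathcal KV^p=v^{p-1}X_p-\frac{p\epsilon}{2\ell}v^{p+1}+O(v^{p+1}\rho^{3/2}),$$
$$X_p(\hat{\mathbf V})=b\int d\hat{\boldsymbol\sigma}\,\langle\omega^2\rangle_2\left[4p\,\xi_++2p(p-2)\xi_+^3\right].$$
By rotational covariance, $X_p$ is a quadratic polynomial in $\hat{\mathbf V}$. Since $\beta_1=(d+1)\beta_3/2$, its average is $\overline{X_p}=p(d+p-1)T_2/(m_2\ell)$.

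Now set $h_p=-(ap/\nu_2)V^{p-3}V_xV_y$. Then $V\mathcal K_0h_p=-\mathcal SV^p$, and
$$\overline{\mathcal Sh_p}=\frac{a^2p\,(d+p-1)}{\nu_2\,d(d+2)}V^{p-1}.$$
Because $\nu_l>0$, we can choose a polynomial $Y_p$ such that $V^{p-1}\mathcal K_0Y_p$ cancels the anisotropic part of $V^{p-1}X_p+\mathcal Sh_p$. Let $U_p=V^p+h_p+V^{p-2}Y_p$ for large $V$, extended so that $cv^p\le U_p\le Cv^p$. Collecting terms, with $\Theta$ as in Eq. (12),
$$\mathcal LU_p=\frac p\ell\left[(d+p-1)\Theta\,v^{p-1}-\frac\epsilon2v^{p+1}\right]+O\!\left(v^{p-2}+\epsilon^{3/2}v^{p+1}\right). \tag{C2}$$

### 2. A symmetric part of the kernel

Let $\delta=\min(W_0,1)/8$ and
$$E(\mathbf V)=\{\mathbf V':\ |\hat{\mathbf V}\cdot\hat{\mathbf V}'|\le\tfrac12,\ \ \delta\le V'-V\le2\delta\}.$$
This set is invariant under $\mathbf V'\to-\mathbf V'$, and its volume is at least $cv^{d-1}$. On it, $(V+V')/2\le q\le V+V'$.

If $\epsilon V\le\delta$, the second form of Eq. (A2) gives $|\eta|\le3\delta<W_0/2$ on $E(\mathbf V)$. By Eq. (A3),
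$$k\ge k_0\equiv c\,v^{2-d}\,\mathbf 1_{E(\mathbf V)}(\mathbf V'),\qquad\int d\mathbf V'\,k_0\ge cv. \tag{C3}$$
We set $k_0=0$ for $\epsilon V>\delta$.

### 3. Stationary moments

We claim that
$$\langle v^p\rangle\le C_p\,\epsilon^{-p/2}\quad\text{for all }p\ge-3/2. \tag{C4}$$
For $p>0$, the average of Eq. (C2) gives $\epsilon\langle v^{p+1}\rangle\le C\langle v^{p-1}\rangle$. Induction and Hölder's inequality prove the claim for nonnegative exponents. By Hölder's inequality again, it remains to treat the exponent $-3/2$.

For $U=U_{-1/2}$ and $V$ larger than a fixed $M$, Eq. (C2) gives
$$\mathcal LU\le-cv^{-3/2}+C\epsilon v^{1/2}.$$
Take a smooth, concave, nondecreasing function $\Psi$ with $\Psi'=1$ near zero and $\Psi'=0$ above $\min_{V\le M}U$. Concavity gives $\mathcal L\Psi(U)\le\Psi'(U)\mathcal LU$. Averaging, we find for a fixed $M'$
$$\langle v^{-3/2}\mathbf 1_{V>M'}\rangle\le C\epsilon\langle v^{1/2}\rangle\le C\epsilon^{3/4}.$$

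For the inner region, take $h=\exp[\Lambda\min(V,M'+1)]$. When $V\le M'$, Eq. (C3) gives
$$\mathcal Lh\ge\left[c(e^{\Lambda\delta}-1)-C-\Lambda|a|M'\right]h\ge1$$
for a large fixed $\Lambda$. When $V>M'$, we have $\mathcal Lh\ge-Cv^{-3/2}$. Indeed, at large $V$ a jump can lower $h$ only if $W\ge cV$. Stationarity now yields
$$\langle\mathbf 1_{V\le M'}\rangle\le C\langle v^{-3/2}\mathbf 1_{V>M'}\rangle.$$
This completes the proof of Eq. (C4). In particular, $\langle v^{-1}z^m\rangle=O(\sqrt\epsilon)$ for every $m\ge0$.

Put $X=\sqrt\epsilon\,V$. Equations (C2) and (C4) give, for $p=1,3,5,\dots$,
$$\langle X^{p+1}\rangle=2\Theta(d+p-1)\langle X^{p-1}\rangle+O(\sqrt\epsilon).$$
The limiting recursion is that of a Maxwellian with variance $2\Theta$ per component. Its speed distribution is determined by its even moments, and Eq. (13) follows.

### 4. Relaxation of odd functions

Let $\mathcal G=\int_0^\infty dt\,e^{\mathcal Lt}$, which is the inverse of $-\mathcal L$ on odd functions. We prove that, for $m\ge1$,
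$$u\text{ odd},\quad|u|\le v^{-1}z^m\quad\Longrightarrow\quad|\mathcal Gu|\le Cv^{-2}z^{m+2}. \tag{C5}$$

Mark each jump with probability $k_0/k$, and let $\tau$ be the time of the first marked jump. Given the past, the velocity just after $\tau$ is uniform on a symmetric set. Since $e^{\mathcal Lt}u$ is odd, times later than $\tau$ contribute nothing to $\mathcal Gu$. Hence
$$|\mathcal Gu|\le\mathrm E\int_0^\tau dt\,|u(\mathbf V_t)|.$$
The process killed at $\tau$ has the generator $\tilde{\mathcal L}w=\mathcal Lw-\int d\mathbf V'k_0\,w(\mathbf V')$. By Dynkin's formula, it is enough to find $w$ with $0\le w\le Cv^{-2}z^{m+2}$ and $\tilde{\mathcal L}w\le-cv^{-1}z^m$.

Take
$$w=(N+V)^{-2}+\epsilon^{(m+2)/2}U_m.$$
The bound $V'\ge(1-\epsilon)V-2W$ implies $(N+V)/(N+V')\le(1+2W/N)/(1-\epsilon)$. Therefore
$$\mathcal L(N+V)^{-2}\le C(N^{-1}+\epsilon)\,v\,(N+V)^{-2},$$
with $C$ independent of $N\ge1$.

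For $\epsilon V\le\delta$, the killing term (C3) dominates this expression once $N$ is fixed large enough. Thus $\tilde{\mathcal L}(N+V)^{-2}\le-cv^{-1}$. Equations (C2) and (C3) also give $\tilde{\mathcal L}U_m\le Cv^{-1}-cv^{m+1}$. For small $\epsilon$ these combine to give $\tilde{\mathcal L}w\le-cv^{-1}z^{m+2}$.

For $\epsilon V>\delta$, the quantity $\sqrt\epsilon\,v>\delta/\sqrt\epsilon$ is large. Equation (C2) then gives $\mathcal LU_m\le-c\epsilon v^{m+1}$, so that
$$\tilde{\mathcal L}w\le v^{-1}\left[C-c\,\delta^2(\sqrt\epsilon\,v)^m\right]\le-cv^{-1}z^m.$$
This proves Eq. (C5).

### 5. The tensor

Let $\boldsymbol\chi=\mathcal G\mathbf V$. Equation (6) reads
$$\mathsf D=\langle\boldsymbol\chi\mathbf V\rangle+\langle(\mathcal G\boldsymbol\chi)\mathbf V\rangle\cdot\mathsf a^T,$$
and the first term is $\mathsf D^\circ$. Let $\mathbf Z(\hat{\mathbf V})$ be the odd solution of $-\mathcal K_0\mathbf Z=\ell\,\mathcal S\hat{\mathbf V}$. By Eq. (C1),
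$$\mathcal L(\ell\hat{\mathbf V}+\mathbf Z/V)=-\mathbf V+O(v^{-1}z^2),\qquad\mathcal L(\ell^2\hat{\mathbf V}/V)=-\ell\hat{\mathbf V}+O(v^{-1}z^2).$$
The remainders are odd. Two successive applications of Eq. (C5) give
$$\boldsymbol\chi=\ell\hat{\mathbf V}+\mathbf Z/V+O(v^{-2}z^4),\qquad\mathcal G\boldsymbol\chi=\ell^2\hat{\mathbf V}/V+O(v^{-2}z^6).$$
By Eq. (C4),
$$\mathsf D=\ell\langle V\hat{\mathbf V}\hat{\mathbf V}\rangle+\langle\mathbf Z\hat{\mathbf V}\rangle+\ell^2\langle\hat{\mathbf V}\hat{\mathbf V}\rangle\cdot\mathsf a^T+O(\sqrt\epsilon). \tag{C6}$$

Let $Y$ be a harmonic of degree $l\ge1$. The identities $\langle\mathcal L(Y/V)\rangle=0$ and $\langle\mathcal LY\rangle=0$ give, in turn,
$$\langle Y\rangle=O(\sqrt\epsilon),\qquad\nu_l\langle VY\rangle=\overline{\mathcal SY}+O(\sqrt\epsilon).$$
Only angular averages remain. From $\mathcal S\hat{\mathbf V}=-\mathsf a\cdot\hat{\mathbf V}+\hat{\mathbf V}(\hat{\mathbf V}\cdot\mathsf a\cdot\hat{\mathbf V})$,
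$$\overline{(\mathcal S\hat{\mathbf V})\hat{\mathbf V}}=-\frac{\mathsf a}d+\frac{\mathsf a+\mathsf a^T}{d(d+2)},\qquad\overline{\mathcal S(\hat{\mathbf V}\hat{\mathbf V})}=-\frac{\mathsf a+\mathsf a^T}{d+2}.$$
Since $\mathcal K_0$ is symmetric on the sphere, $\overline{\mathbf Z\hat{\mathbf V}}=\ell^2\,\overline{(\mathcal S\hat{\mathbf V})\hat{\mathbf V}}$. Up to $O(\sqrt\epsilon)$, the three terms of Eq. (C6) are therefore
$$\frac{\ell\langle V\rangle}d\mathsf I-\frac{(d+3)\ell^2}{2d(d+2)}(\mathsf a+\mathsf a^T),\qquad\ell^2\left[\frac{\mathsf a+\mathsf a^T}{d(d+2)}-\frac{\mathsf a}d\right],\qquad\frac{\ell^2}d\mathsf a^T.$$
Their sum is Eq. (14), and the last one is $\mathsf D-\mathsf D^\circ$.

## APPENDIX D: EVALUATION OF D FOR HEAVY TRACERS

All constants are now independent of $\kappa$, which is taken small.

### 1. Moments

Equation (3) gives
$$\boldsymbol\Phi(\mathbf V)\equiv\mathcal L\mathbf V=-\mathsf a\cdot\mathbf V-\beta_3b\kappa\,\langle|\mathbf V-\mathbf W|(\mathbf V-\mathbf W)\rangle_2.$$
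The Jacobian of $g\mathbf g$ is $g\mathsf I+\mathbf{gg}/g$, which is Lipschitz and at least $g\mathsf I$. The first property gives $\boldsymbol\Phi=-\mathsf B\cdot\mathbf V+\mathbf h$, where $\mathbf h$ is odd and $|\mathbf h|\le CV^2$.

Evenness of $F$ gives $\langle|\mathbf V-\mathbf W|\rangle_2\ge\langle W\rangle_2$. The second property and Eq. (15) then imply, for $\boldsymbol\Delta=\mathbf V-\tilde{\mathbf V}$,
$$\boldsymbol\Delta\cdot[\boldsymbol\Phi(\mathbf V)-\boldsymbol\Phi(\tilde{\mathbf V})]\le-c\Delta^2. \tag{D1}$$
In particular, $\mathsf B+\mathsf B^T$ is positive definite, so $\mathsf B^{-1}$ and $\mathsf\Pi_B$ are well defined.

The drag is quadratic at large $V$, so $\mathbf V\cdot\boldsymbol\Phi\le-cV^2(1+V)$. Taylor's formula and Young's inequality now give
$$\mathcal LV^{2m}\le-cV^{2m}(1+V)+C\kappa V^{2m-2}(1+V^3)+C\kappa^{2m-1}(1+V^{2m+1})\le-cV^{2m}+C\kappa^m. \tag{D2}$$
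Hence $\langle V^{2m}\rangle\le C\kappa^m$.

For the second moments we use
$$\mathcal L(\mathbf{VV})=\boldsymbol\Phi\mathbf V+\mathbf V\boldsymbol\Phi+\frac{\beta_3b\kappa^2}{d+3}\langle g^3\mathsf I+3g\,\mathbf{gg}\rangle_2,\qquad\mathbf g=\mathbf V-\mathbf W.$$
Its stationary average vanishes, which gives $\mathsf\Pi=\mathsf\Pi_B+O(\kappa^{3/2})$.

### 2. Relaxation time

Couple two copies of the process as follows. For each $(\hat{\boldsymbol\sigma},\mathbf W)$, both collide at the smaller of their two rates. The excess rate acts on one copy alone. A joint collision changes $\boldsymbol\Delta$ by at most $\kappa\Delta$, and $|s_+-\tilde s_+|\le\Delta$. With Eq. (D1),
$$\frac d{dt}\mathrm E\Delta^2\le\mathrm E\left[-2c\Delta^2+C\kappa\Delta(1+V+\tilde V)^2\right]\le-c\,\mathrm E\Delta^2+C\kappa^2\,\mathrm E(1+V^4+\tilde V^4).$$
Start both copies in a fixed ball and wait for a time $C|\ln\kappa|$. By this inequality and Eq. (D2), with probability at least $1/2$ we then have $V,\tilde V\le1$ and $\Delta\le M\kappa$, for a fixed $M$.

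Consider a further interval of length $\kappa$. For bounded speeds, the total collision rate is at most $C/\kappa$. By Eq. (A3), $k\ge c\kappa^{-1-d}$ on the ball of radius $\kappa W_0/2$ about $(1-\kappa)\mathbf V$.

Retain the paths with exactly $n$ collisions, all of this type. For fixed $n$ and small $\kappa$, they give a density at least $c_n\kappa^{-d}$ on the ball of radius $n\kappa W_0/8$ about $(1-\kappa)^ne^{-\mathsf a\kappa}\cdot\mathbf V$. The centers for the two copies differ by at most $2M\kappa$. Choosing $n>16M/W_0$ gives an overlap independent of $\kappa$.

Harris's theorem thus applies with $w=1+V^4$ and $T=O(|\ln\kappa|)$, and it gives
$$|e^{\mathcal Lt}\mathbf h|\le Ce^{-ct/|\ln\kappa|}(1+V^4). \tag{D3}$$

### 3. The tensor

The correlation function obeys
$$\dot{\mathsf C}=-\mathsf B\cdot\mathsf C+\mathsf H,\qquad\mathsf H(t)=\langle(e^{\mathcal Lt}\mathbf h)\mathbf V\rangle.$$
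Stationarity and the Cauchy–Schwarz inequality give $|\mathsf H|\le\langle h^2\rangle^{1/2}\langle V^2\rangle^{1/2}\le C\kappa^{3/2}$. Equation (D3) gives $|\mathsf H|\le Ce^{-ct/|\ln\kappa|}$. Using the first bound up to $t=C\ln^2\kappa$ and the second afterwards,
$$\int_0^\infty dt\,(1+t)|\mathsf H|\le C\kappa^{3/2}\ln^4\kappa.$$
Multiply the equation for $\mathsf C$ on the right by $e^{\mathsf a^Tt}$ and integrate by parts. The result is
$$\mathsf B\cdot\mathsf D-\mathsf D\cdot\mathsf a^T=\mathsf\Pi_B+O(\kappa^{3/2}\ln^4\kappa).$$
Solving it as in Eq. (11) yields Eq. (16).
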